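# A short proof of the non-flag arithmetic regularity and counting lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altman proved an arithmetic regularity lemma, a factorisation theorem and a counting lemma that together handle every system of linear forms. We give short proofs of all three at full strength, including the polynomial bounds. The factorisation is a single loop, and filtration irrationality follows from it automatically. The counting lemma is deduced from Weyl's inequality, without quoting any equidistribution theorem for nilmanifolds.

## 1. Introduction

### Previous work

The counting lemma that accompanies Green and Tao's arithmetic regularity lemma [GT10] requires the linear forms to satisfy the flag condition. Altman [Alt] removed this restriction by proving Theorems A, B and C below. I know of no other proof. His argument runs as follows.

- For the factorisation, he develops irrationality relative to a subspace, proves a relative additive decomposition, and iterates it down the filtration.
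- For regularity, he applies Green and Tao's factorisation, shows that his own preserves their notion of irrationality, and iterates again.
- For counting, he quotes the multiparameter quantitative Leibman theorem [GT12, GT15] and transfers it using quantitative Mal'cev theory. The proof of that theorem, like that of Leng's more efficient version [Len], is long and passes through bracket polynomials.

### What is new

The theorems are Altman's. The proofs are new and rest on four observations.

1. Factorisation is triangular in the *degree in $n$*. One relation can be removed at a time, so relative irrationality is not needed.
2. A linearly irrational sequence is filtration irrational in the filtration that its subspaces generate. So there is no second factorisation and nothing to preserve.
3. The counting problem lifts to one of finitely many graded nilmanifolds, independent of the heights and of the linear forms. So no quantitative Mal'cev theory is needed.
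4. On these nilmanifolds, equidistribution has a short direct proof. Differencing produces a frequency that is preserved by a shear, and the shear is mixing on functions of that frequency.

Sections 3–5 replace Altman's argument, and Section 6 replaces the equidistribution theorem he quotes.

Besides textbook facts on nilpotent groups [CG], we use two results, both stated in Section 2. One is Weyl's inequality. The other is the regularity lemma *without any irrationality*, which is also Altman's starting point. It is a form of the inverse theorem for the Gowers norms [GTZ], which Theorem B itself implies.

Several ingredients are borrowed. The Lie algebra viewpoint, the pulling back of characters to linear functionals, and the lexicographic ordering of dimension vectors are in [Alt]. Removing one character at a time, and combining vertical Fourier expansion with differencing, are in [GT10, GT12]. Lifts to free nilpotent groups appear in [Lei, GTZ]. The commutator trick in Section 6 descends from Parry [Par], and the shear is reminiscent of the symmetry argument of [GT08].

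## 2. Definitions and statements

Write $[N]=\{1,\dots,N\}$, $e(\theta)=e^{2\pi i\theta}$ and $\|\theta\|=\operatorname{dist}(\theta,\mathbb Z)$. Height and complexity bounds are always at least $2$.

**Groups.** A nilpotent real Lie algebra $\mathfrak g$ is a group under the Baker–Campbell–Hausdorff (BCH) product $u*v=u+v+\frac12[u,v]+\cdots$. For a lattice $\Gamma$ in this group, we view functions on $\mathfrak g/\Gamma$ as right $\Gamma$-invariant functions on $\mathfrak g$. Integrals are against Haar probability measure. Given a norm on $\mathfrak g$, put
$$\|F\|_{\rm Lip}=\sup|F|+\sup_{u\ne0,\;y}\frac{|F(u*y)-F(y)|}{|u|}.$$
For the sup norm in a Mal'cev basis, this is at most the Lipschitz norm of [GT12] (differentiate along $\tau\mapsto\tau u*y$). On a fixed nilmanifold the two are equivalent. A change of basis of height $M^{O(1)}$ costs a factor $M^{O(1)}$. So this convention does not affect the theorems.

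**Subspaces.** An *$M$-algebra* is a nilpotent Lie algebra with a basis whose structure constants are rationals of height at most $M$. The basis identifies it with $\mathbb R^d$, which we give the sup norm.

A subspace $S$ has *complexity* at most $B$ if it is cut out by integer equations with coefficients of size at most $B$. Its *Hermite basis* is the basis of $S\cap\mathbb Z^d$ in Hermite normal form. For fixed $d$, Cramer's rule shows that three quantities bound one another polynomially: the complexity, the size of a smallest integer spanning set, and the size of the Hermite basis. (For the last, note that the product of the pivots divides the corresponding minor of any basis of $S$ consisting of integer vectors.)

A *character* of $S$ is a nonzero linear map $l:S\to\mathbb R$ that is integral on $S\cap\mathbb Z^d$. Its size $|l|$ is its largest absolute value on the Hermite basis.

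A *filtration of degree $\le s$* is a chain of rational subspaces $\mathfrak g=\mathfrak g_0=\mathfrak g_1\supseteq\mathfrak g_2\supseteq\cdots$ with $\mathfrak g_{s+1}=0$ and $[\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_{i+j}$. A basis *passes through* it if each $\mathfrak g_i$ is spanned by a final segment of the basis. Put
$$\mathfrak h_i=\mathfrak g_{i+1}+\sum_{0<j<i}[\mathfrak g_j,\mathfrak g_{i-j}].$$

**Sequences.** Let $p(n)=\sum_{i=1}^s a_in^i$. It *lies in* $S_\bullet=(S_1,\dots,S_s)$ if $a_i\in S_i$ for all $i$. It is called:

- *$(R,N)$-small* if $|a_i|\le R/N^i$ for all $i$;
- *$Q$-rational* if $a_i\in Q^{-1}\mathbb Z^d$ for all $i$;
- *$(A,N)$-linearly irrational in $S_\bullet$* if it lies in $S_\bullet$ and $\|l(a_i)\|\ge A/N^i$ for all $i$ and all characters $l$ of $S_i$ with $|l|\le A$;
- *$(A,N)$-filtration irrational* if it lies in $\mathfrak g_\bullet$ and the same inequality holds for all characters $l$ of $\mathfrak g_i$ that kill $\mathfrak h_i$ and have $|l|\le A$.

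A *virtual nilsequence* of degree $\le s$ and complexity $\le M$ is a function $n\mapsto F(p(n),\,n\bmod q,\,n/N)$ on $[N]$, where:

- $p$ lies in a filtration of degree $\le s$ on a $d$-dimensional $M$-algebra whose basis passes through the filtration;
- $d,s,q\le M$;
- $F:\mathfrak g\times\mathbb Z/q\mathbb Z\times\mathbb R\to\mathbb C$ has Lipschitz norm at most $M$ and is invariant under right multiplication of its first variable by $\mathbb Z^d$.

It is *$(A,N)$-strongly irrational* if $p$ is both $(A,N)$-filtration irrational and $(A,N)$-linearly irrational in some subspaces $S_i\subseteq\mathfrak g_i$ of complexity at most $M$.

### The theorems

**Theorem A** (factorisation; [Alt, Theorem 1.3]). *Let $A\ge2$, and let $\mathfrak g$ be a $d$-dimensional $M$-algebra with a filtration of degree $\le s$. Let $p$ lie in $S_\bullet\subseteq\mathfrak g_\bullet$, where all these subspaces have complexity $A^{O(1)}$. Then $p=\beta*p'*r$, with all factors lying in $\mathfrak g_\bullet$, where:*

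- *$\beta$ is $((AM)^{O(1)},N)$-small;*
- *$r$ is $(AM)^{O(1)}$-rational;*
- *$p'$ is $(A,N)$-linearly irrational in subspaces of complexity $A^{O(1)}$.*

*Implied constants may depend on $d,s$.*

A *growth function* is an increasing function $\mathcal F:\mathbb R^+\to\mathbb R^+$ with $\mathcal F(M)\ge M$.

**Theorem B** (regularity; [Alt, Theorems 1.4 and 6.8]). *Let $f:[N]\to[0,1]$, $s\ge1$ and $\varepsilon>0$, and let $\mathcal F$ be a growth function. There are $M=O_{s,\varepsilon,\mathcal F}(1)$ and a decomposition $f=f_{\rm nil}+f_{\rm sml}+f_{\rm unf}$ into $[-1,1]$-valued functions such that:*

1. *$f_{\rm nil}$ is an $(\mathcal F(M),N)$-strongly irrational virtual nilsequence of degree $\le s$ and complexity $\le M$;*
2. *$\|f_{\rm sml}\|_{L^2[N]}\le\varepsilon$;*
3. *$\|f_{\rm unf}\|_{U^{s+1}[N]}\le1/\mathcal F(M)$;*
4. *$f_{\rm nil}$ and $f_{\rm nil}+f_{\rm sml}$ take values in $[0,1]$.*

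Let $\Psi=(\psi_1,\dots,\psi_t)$ be any linear forms $\mathbb Z^D\to\mathbb Z$. Let $\mathfrak g^\Psi\subseteq\mathfrak g^t$ be the Lie algebra generated by the vectors
$$(\psi_1(x)^ib,\dots,\psi_t(x)^ib),\qquad 1\le i\le s,\quad b\in S_i,\quad x\in\mathbb R^D.$$
This is Altman's $\mathfrak g^\Psi(S_\bullet)$. As in [Alt], let $\Gamma^\Psi$ be the lattice generated under $*$ by $\mathfrak g^\Psi\cap\mathbb Z^{dt}$.

**Theorem C** (counting; [Alt, Theorem 1.2]). *Let $\mathfrak g$ be a $d$-dimensional $M$-algebra. Let $p$ be $(A,N)$-linearly irrational in subspaces $S_1,\dots,S_s$ of complexity at most $M$. Then every Lipschitz function $F$ on $\mathfrak g^\Psi/\Gamma^\Psi$ satisfies*
$$\Big|\mathbb E_{x\in[N]^D}F\big(p(\psi_1(x)),\dots,p(\psi_t(x))\big)-\int F\Big|\ll M^{c_1}A^{-c_2}\|F\|_{\rm Lip}.$$
*The constants $c_1,c_2>0$ and the implied constant depend only on $d,s,\Psi$.*

We use the sup norm of $\mathbb R^{dt}$ here, whereas [Alt] uses the Hermite basis of $\mathfrak g^\Psi$. This affects only $c_1$, since $\mathfrak g^\Psi$ is spanned by integer vectors of size $M^{O(1)}$.

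### The two inputs

**(R) Regularity without irrationality** [GT10, Proposition 2.7]. Theorem B holds if conclusion 1 is replaced by the statement that $f_{\rm nil}(n)=F(g(n))$ is a *nilsequence of degree $\le s$ and complexity $\le M$*. With $g$ written in Taylor form [GT10, Appendix A], this provides:

- an $M$-algebra $\mathfrak g$ of dimension $d\le M$, whose basis $X_1,\dots,X_d$ passes through a filtration of degree $\le s$ and is a Mal'cev basis for the lattice $\Gamma=\mathbb ZX_1*\cdots*\mathbb ZX_d$;
- a function $F$ on $\mathfrak g/\Gamma$ with $\|F\|_{\rm Lip}\le M$;
- a sequence $g(n)=g_0*ng_1*\cdots*\binom ns g_s$ with $g_i\in\mathfrak g_i$.

**(W) Weyl's inequality** (see [GT12, §4]). Let $i\ge1$ and $K\ge2$. If a real polynomial $\alpha n^i+\cdots$ of degree at most $i$ satisfies $|\mathbb E_{n\in[H]}e(\alpha n^i+\cdots)|\ge1/K$, then $\|q\alpha\|\le K^{O_i(1)}/H^i$ for some integer $1\le q\le K^{O_i(1)}$.

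## 3. Factorisation

**Lemma 1.** *Let $\mathfrak g$ be a $d$-dimensional $M$-algebra with a filtration of degree $\le s$. Let $p$ lie in $S_\bullet\subseteq\mathfrak g_\bullet$, where all these subspaces have complexity at most $B_0$. For any function $\mathcal G\ge2$, define $B_{k+1}=(B_k\mathcal G(B_k))^C$, where $C=C(d,s)$ is large.*

*Then for some $B=B_k$ with $k<(d+1)^s$ we have $p=\beta*p'*r$, with all factors lying in $\mathfrak g_\bullet$, where:*

- *$p'$ is $(\mathcal G(B),N)$-linearly irrational in subspaces $S'_i\subseteq\mathfrak g_i$ of complexity at most $B$;*
- *$\beta$ is $((BM)^{O_{d,s}(1)},N)$-small and $r$ is $(BM)^{O_{d,s}(1)}$-rational.*

*Proof.* The sequences lying in $\mathfrak g_\bullet$ form a Lie algebra, and hence a group under $*$. They have no constant term. So, by BCH, multiplying one of them on either side by a monomial $vn^i$ adds $v$ to its coefficient of $n^i$ and leaves the lower coefficients unchanged.

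Suppose that at stage $k$ the current sequence $\sum a_in^i$ lies in subspaces $S_i$ of complexity at most $B_k$. If it is $(\mathcal G(B_k),N)$-linearly irrational there, stop. Otherwise take the least $i$ for which some character $l$ of $S_i$ satisfies
$$|l|\le\mathcal G(B_k),\qquad l(a_i)=m+\theta,\qquad m\in\mathbb Z,\qquad|\theta|<\mathcal G(B_k)/N^i.$$
Choose a Hermite basis vector $b$ of $S_i$ with $l(b)\ne0$, and put $v=b/l(b)$. Multiply the current sequence by $-\theta vn^i$ on the left and by $-mvn^i$ on the right. Its coefficient of $n^i$ becomes $a_i-l(a_i)v\in\ker l$. So it now lies in
$$(S_1,\dots,S_{i-1},\ \ker l,\ \mathfrak g_{i+1},\dots,\mathfrak g_s).$$
The space $\ker l$ is spanned by the vectors $l(b)b'-l(b')b$, with $b'$ in the Hermite basis. So all the new subspaces have complexity at most $B_{k+1}$.

The vector of dimensions has decreased lexicographically in $\{0,\dots,d\}^s$. Hence the process stops at some stage $k<(d+1)^s$. Put $B=B_k$.

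Now $p=\beta*p'*r$, where $\beta$ is a product of $k$ monomials that are $(B,N)$-small, and $r$ is a product of $k$ monomials with denominators at most $B$. By BCH, the coefficient of $n^i$ in such a product is a rational combination, of bounded length and height, of brackets of coefficients whose degrees sum to $i$. This gives the bounds on $\beta$ and $r$. ∎

**Theorem A** is the case $\mathcal G\equiv A$.

*Remark.* [Alt, Theorem 5.10] adds two supplements, which we do not need but which also follow. First, when $\mathcal G\equiv A$, the subspaces before the first failing index never change, and the subspace at that index strictly shrinks.

Second, the coefficients satisfy $a_i\equiv\beta_i+a_i'+r_i\pmod{\mathfrak h_i}$. Let $r$ be $Q$-rational and let $L>AM$. If a character $l$ of $\mathfrak g_i$ kills $\mathfrak h_i$ and has $|l|\le L$ and $\|l(a_i')\|<L/N^i$, then $\|Ql(a_i)\|<L^{O(1)}/N^i$. So $p'$ is $(L,N)$-filtration irrational whenever $p$ is $(L^c,N)$-filtration irrational, for a suitable constant $c$.

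## 4. Proof of Theorem B

It suffices to prove the following claim.

> Every nilsequence $F(g(n))$ of degree $\le s$ and complexity $\le M_0$ is, on $[N]$, an $(\mathcal F(M),N)$-strongly irrational virtual nilsequence of degree $\le s$ and complexity $\le M$, for some $M\le M_1(M_0)$. The function $M_1$ depends only on $s$ and $\mathcal F$.

Indeed, we may take $M_1$ to be a growth function and then apply (R) with the growth function $\mathcal F\circ M_1$.

There are only finitely many triples $(\mathfrak g,\mathfrak g_\bullet,\Gamma)$ of complexity at most $M_0$, so fix one. Write $g(0)=u*\gamma$ with $\gamma\in\Gamma$ and $u$ in a fixed compact set. By BCH, $p(n)=(-u)*g(n)*(-\gamma)$ is a sequence lying in $\mathfrak g_\bullet$. Also $F(g(n))=F(u*p(n))$.

Apply Lemma 1 with $S_\bullet=\mathfrak g_\bullet$, $B_0=2$, and a function $\mathcal G$ to be chosen below. We obtain $B$, $S'_\bullet$ and $p=\beta*p'*r$, where $p'=\sum a_i'n^i$ and $r$ is $Q$-rational.

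For given $B$, the pair $(S'_\bullet,Q)$ belongs to a finite set that does not depend on $\mathcal G$. The filtration, modulus and basis constructed next depend only on this pair. Their complexities are therefore *bounded*, by which we mean bounded in terms of $M_0,s,B$ alone.

**The filtration.** Give the elements of $S'_j$ weight $j$. Let $\mathfrak g'_i$ be the span of all iterated brackets of such elements, including those of length one, with total weight at least $i$. This is a rational filtration of $\mathfrak g'=\mathfrak g_1'$, and $S_i'\subseteq\mathfrak g_i'\subseteq\mathfrak g_i$. A bracket of weight exactly $i$ lies in $S_i'$ or in some $[\mathfrak g_j',\mathfrak g'_{i-j}]$. Hence
$$\mathfrak g_i'=S_i'+\mathfrak h_i'.\tag{1}$$

**The modulus and the basis.** The Mal'cev coordinates of $(-w)*(w+v)$ and of $(-w)*v*w$ are rational polynomials in $(v,w)$ that vanish at $v=0$. So there is a bounded positive integer $q_0$ such that both elements lie in $\Gamma$ whenever $w\in Q^{-1}\mathbb Z^d$ and $v\in q_0\mathbb Z^d$.

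Put $q=q_0Q$ and take $w=r(n)$. Since $r(n+q)-r(n)\in q_0\mathbb Z^d$, we get
$$r(n+q)*\Gamma=r(n)*\Gamma=v*r(n)*\Gamma\qquad(n\in\mathbb Z,\ v\in q\mathbb Z^d).\tag{2}$$
Give $\mathfrak g'$ a new basis, namely a $\mathbb Z$-basis of $\mathfrak g'\cap q\mathbb Z^d$ that passes through $\mathfrak g'_\bullet$.

**The function.** For $y\in\mathfrak g'$ and $0\le\theta\le1$, put
$$\widetilde F(y,\,n\bmod q,\,\theta)=F\big(u*\beta(N\theta)*y*r(n)\big).$$
Extend it to be constant in $\theta$ on each side of $[0,1]$. By (2), $\widetilde F$ is well defined and right invariant under $\mathfrak g'\cap q\mathbb Z^d$. On $[N]$ we have
$$F(g(n))=\widetilde F(p'(n),\,n\bmod q,\,n/N).$$

The polynomial $\theta\mapsto u*\beta(N\theta)$ has bounded coefficients. So replacing $y$ by $v*y$, or $\theta$ by $\theta'$, multiplies the argument of $F$ on the left by an element whose size is at most a bounded multiple of $|v|$, or of $|\theta-\theta'|$. As $q$ is also bounded, $\widetilde F$ has bounded Lipschitz norm.

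**Irrationality.** With respect to the new basis, let $l$ be either a character of $S'_i$ or a character of $\mathfrak g_i'$ that kills $\mathfrak h_i'$. By (1), $l$ is nonzero on $S_i'$ in both cases. So $ql|_{S_i'}$ is a character with respect to the old basis, of size at most a bounded multiple of $|l|$.

Let $M=M(B)$ exceed $d$, $s$ and all the bounded quantities above. This function of $B$ does not depend on $\mathcal G$, so we may choose
$$\mathcal G(B)=M(B)\,\mathcal F(M(B)).$$
If $|l|\le\mathcal F(M)$, then
$$\|l(a_i')\|\ge\frac{\|ql(a_i')\|}{q}\ge\frac{\mathcal G(B)}{qN^i}\ge\frac{\mathcal F(M)}{N^i}.$$
This gives both kinds of irrationality. Finally, Lemma 1 bounds $B$, and hence $M$, in terms of $M_0,s,\mathcal F$. ∎

## 5. Theorem C: reduction to a graded model

Fix $m$. Let $\kappa$ be a common denominator of the BCH coefficients of brackets of length at most $m$. A *model* is a finite-dimensional graded real Lie algebra $\mathfrak f=\mathfrak f_1\oplus\dots\oplus\mathfrak f_m$, with a norm and an additive lattice $\Lambda_i$ in each $\mathfrak f_i$, such that $[\Lambda_i,\Lambda_j]\subseteq\kappa\Lambda_{i+j}$.

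Let $\operatorname{Sym}\mathbb R^D$ be the polynomial ring on the standard basis vectors of $\mathbb R^D$, and let $\operatorname{Sym}\mathbb Z^D$ be the subring with integer coefficients. The degree $i$ part $\operatorname{Sym}^i\mathbb R^D$ is spanned by the powers $x^i$ with $x\in\mathbb R^D$. Put
$$\mathfrak f(D)=\bigoplus_i\mathfrak f_i\otimes\operatorname{Sym}^i\mathbb R^D,\qquad\Gamma(D)=\bigoplus_i\Lambda_i\otimes\operatorname{Sym}^i\mathbb Z^D,$$
with bracket $[u\otimes w,u'\otimes w']=[u,u']\otimes ww'$ and any fixed norm. By the choice of $\kappa$, the additive lattice $\Gamma(D)$ is closed under $*$. So $Y(D)=\mathfrak f(D)/\Gamma(D)$ is a nilmanifold.

Given $a=(a_i)\in\mathfrak f$, put
$$P(x)=\sum_i a_i\otimes x^i.$$
An integer matrix $L:\mathbb R^{D'}\to\mathbb R^D$ induces a homomorphism $\mathfrak f(D')\to\mathfrak f(D)$ and a map $Y(D')\to Y(D)$. We call both of these $L$. They satisfy $LP(x)=P(Lx)$.

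Call $a$ *$(A,N)$-generic* if $\|l(a_i)\|\ge A/N^i$ for every $i$ and every nonzero functional $l$ on $\mathfrak f_i$ that has norm at most $A$, is integral on $\Lambda_i$, and kills $\mathfrak f_i\cap[\mathfrak f,\mathfrak f]$.

Call a finitely supported random vector $x\in\mathbb R^D$ *$N$-spread* if
$$|\mathbb E\varphi(x+v)-\mathbb E\varphi(x)|\le2|v|_1/N\qquad\text{whenever }v\in\mathbb Z^D\text{ and }|\varphi|\le1.$$
A uniform point of $[N]^D$ is $N$-spread. The property survives adding an independent vector, and concatenating independent $N$-spread vectors.

**Proposition 2.** *For each model and each $D$ there is $c>0$ with the following property. If $A>0$, $N\ge1$, $a$ is $(A,N)$-generic and $x\in\mathbb R^D$ is $N$-spread, then*
$$\Big|\mathbb EF(P(x))-\int_{Y(D)}F\Big|\ll A^{-c}\|F\|_{\rm Lip}.$$
*The implied constant depends only on the model and $D$.*

*Proof of Theorem C from Proposition 2.* Let $(b_{ik})_k$ be the Hermite basis of $S_i$. Write the $i$th coefficient of $p$ as $p_i=\sum_k\alpha_{ik}b_{ik}$.

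Let $\mathfrak f$ be the free $d$-step nilpotent Lie algebra on symbols $E_{ik}$, graded by $\deg E_{ik}=i$. Take $m=sd$, and let $\bigoplus\Lambda_i$ be $\kappa$ times the Lie ring generated by the $E_{ik}$. For given $d,s$, only finitely many models arise in this way.

Let $Q=M^{O(1)}$ be a common denominator of the structure constants of $\mathfrak g$. Then $Q\mathbb Z^d$ is closed under brackets. So the homomorphism $\pi:\mathfrak f\to\mathfrak g$ defined by $\pi(E_{ik})=Qb_{ik}$ maps each $\Lambda_i$ into $\mathbb Z^d$. Its norm is $M^{O(1)}$. Put
$$a_i=Q^{-1}\sum_k\alpha_{ik}E_{ik},$$
so that $\pi(a_i)=p_i$.

Let $l$ be a functional as in the definition of genericity. It is nonzero on some $E_{ik}$, because these elements together with brackets span $\mathfrak f_i$. So $b_{ik}\mapsto l(\kappa E_{ik})$ defines a character of $S_i$ of size $O(|l|)$. Its value at $p_i$ is $\kappa Q\,l(a_i)$. Hence $a$ is $(A/M^{O(1)},N)$-generic.

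Extend each $\psi_\nu$ to an algebra homomorphism $\operatorname{Sym}\mathbb R^D\to\mathbb R$, and define a Lie homomorphism
$$\Pi:\mathfrak f(D)\to\mathfrak g^t,\qquad\Pi(u\otimes w)=\big(\psi_1(w)\pi(u),\dots,\psi_t(w)\pi(u)\big).$$
It has norm $M^{O(1)}$, and $\Pi P(x)=(p(\psi_1(x)),\dots,p(\psi_t(x)))$.

The elements $E_{ik}\otimes x^i$ generate $\mathfrak f(D)$, so the image of $\Pi$ is exactly $\mathfrak g^\Psi$. Also $\Pi\Gamma(D)\subseteq\mathfrak g^\Psi\cap\mathbb Z^{dt}$. Thus $\Pi$ induces a map $Y(D)\to\mathfrak g^\Psi/\Gamma^\Psi$. It sends Haar measure to a $\mathfrak g^\Psi$-invariant probability measure, which must be Haar measure.

Now apply Proposition 2 to $F\circ\Pi$, whose Lipschitz norm is at most $M^{O(1)}\|F\|_{\rm Lip}$. ∎

## 6. Proof of Proposition 2

We induct on $\dim\mathfrak f$, treating all $D$ at once. We may assume that $\mathfrak f\ne0$, that $\|F\|_{\rm Lip}\le1$, and that $A$ is large. Genericity in the lowest nonzero $\mathfrak f_i$ then forces $N^m\ge A$. For a small constant $\delta>0$, put
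$$K=\lfloor A^\delta\rfloor,\qquad H=\lceil N/K^2\rceil\le2N/K^2.$$

### Step 1. Reduction to one frequency

If $\mathfrak f$ is abelian, put $Z(D)=\mathfrak f(D)$.

Otherwise choose $b\in\Lambda_{j-k}$ and $b'\in\Lambda_k$ with $z=[b,b']\ne0$ and $j$ as large as possible. Then $z$ is central. Put $Z(D)=z\otimes\operatorname{Sym}^j\mathbb R^D$. With the quotient norms and lattices, $\mathfrak f/\mathbb Rz$ is a smaller model, and the image of $a$ in it is generic.

In both cases the proposition holds, for every $D$, for functions invariant under $Z(D)$. In the first case these functions are constant. In the second they descend to the smaller model.

The central torus $Z(D)/(Z(D)\cap\Gamma(D))$ acts on $Y(D)$. Convolving with its Fejér kernel of order $R$ gives
$$F=\sum_{|\xi|<R}F_\xi+O(R^{-1/2}).$$
Here $\|F_\xi\|_{\rm Lip}\le1$, $\int F_0=\int F$, and $F_\xi$ has *frequency* $\xi$:
$$F_\xi(w*y)=e(\xi(w))F_\xi(y)\qquad(w\in Z(D)).$$
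The invariant term $F_0$ has been dealt with. Taking $R$ to be a small power of $K$, it remains to show that
$$\mathbb EF(P(x))\ll K^{-c_0}\tag{3}$$
for some constant $c_0>0$, whenever $\|F\|_{\rm Lip}\le1$ and $F$ has a frequency $\xi$ with $0<|\xi|\le K$.

### Step 2. The abelian case

Here $F=F(0)\,e(\xi(\cdot))$. Let $i$ be the largest degree in which $\xi$ is nonzero. The map $v\mapsto\xi(\cdot\otimes v^i)$ is a nonzero polynomial map of degree $i$. So it takes a nonzero value $l$ at some $v\in\{0,\dots,i\}^D$. This functional $l$ is integral on $\Lambda_i$ and has norm $O(K)$.

For every $x$, the polynomial $n\mapsto\xi(P(x+nv))$ has the form $l(a_i)n^i+\cdots$. If $\delta$ is small, genericity rules out the conclusion of (W). Hence
$$|\mathbb E_{n\in[H]}F(P(x+nv))|\le1/K.$$
Averaging over the $N$-spread vector $x$ proves (3).

### Step 3. Differencing and a shear

Now let $\mathfrak f$ be non-abelian, so that $j\ge2$. Write $f=F\circ P$ and $\Delta_h\varphi(x)=\varphi(x+h)\overline{\varphi(x)}$.

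Let $h=h'-h''$, where $h',h''$ are uniform in $[H]^D$ and independent of each other and of $x$. Shifting $x$ by $h'$ and applying Cauchy–Schwarz gives van der Corput's inequality
$$|\mathbb E\varphi(x)|^2\le\operatorname{Re}\mathbb E\Delta_h\varphi(x)+O(H/N)\qquad(|\varphi|\le1).$$

Take independent copies $x_1,x_2$ of $x$ and $h_1,\dots,h_j$ of $h$. The vector $\mathbf x=(x_1,x_2,h_1,\dots,h_j)$ is $H$-spread in $\mathbb R^{D'}$, where $D'=(j+2)D$. Put
$$\phi(\mathbf x)=\Delta_{h_1}\Delta_{h_3}\cdots\Delta_{h_j}f(x_1)\cdot\overline{\Delta_{h_2}\Delta_{h_3}\cdots\Delta_{h_j}f(x_2)},$$
where the list $h_3,\dots,h_j$ is empty if $j=2$. Apply van der Corput $j-1$ times, and then Cauchy–Schwarz in $h_3,\dots,h_j$. This gives
$$|\mathbb Ef(x)|^{2^j}\le\mathbb E\phi(\mathbf x)+O(H/N).$$

Consider the shear
$$T\mathbf x=(x_1+h_2,\ x_2+h_1,\ h_1,\dots,h_j).$$
For $n\in[K]$, the map $T^n$ moves the $N$-spread vectors $x_1,x_2$ by integer vectors of size $O(N/K)$ that are independent of them. Hence
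$$|\mathbb Ef(x)|^{2^j}\le\mathbb E\big|\mathbb E_{n\in[K]}\phi(T^n\mathbf x)\big|+O(1/K).\tag{4}$$

The function $\phi$ is a product of $2^j$ factors $f(L\mathbf x)$ or their conjugates, for fixed integer matrices $L$. So $\phi=\Phi\circ P$, where $\Phi$ is the corresponding product of the functions $F\circ L$ on $Y(D')$. We have $|\Phi|\le1$ and $\|\Phi\|_{\rm Lip}\ll1$. Moreover $\Phi$ has frequency $\Xi=\sum_L\pm\,\xi\circ L$ on $Z(D')$.

Taking $j-1$ additive differences of $x^j$ shows that, for all $\mathbf x\in\mathbb R^{D'}$,
$$\begin{aligned}\Xi(z\otimes\mathbf x^j)={}&j!\,\xi\big(z\otimes(h_1x_1-h_2x_2)h_3\cdots h_j\big)\\&+\rho(h_1,h_3,\dots,h_j)-\rho(h_2,h_3,\dots,h_j),\end{aligned}\tag{5}$$
where $\rho$ is a polynomial. The key point is that **$T$ preserves $h_1x_1-h_2x_2$**. Since the powers $\mathbf x^j$ span $\operatorname{Sym}^j\mathbb R^{D'}$, it follows that $\Xi\circ T=\Xi$.

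Thus the functions $\Phi_n=\Phi\circ T^n$ all have the same frequency, and
$$\Theta=\big|\mathbb E_{n\in[K]}\Phi_n\big|$$
is invariant under $Z(D')$. Its Lipschitz norm is $O(K^m)$, and $a$ is $(A/K^{2m},H)$-generic. The average in (4) is $\mathbb E\Theta(P(\mathbf x))$, so the induction hypothesis gives
$$|\mathbb Ef(x)|^{2^j}\le\int\Theta+O\big(K^m(A/K^{2m})^{-c'}+1/K\big)=\int\Theta+O(1/K).\tag{6}$$
Here $c'>0$ is the exponent for $\mathfrak f/\mathbb Rz$ and $D'$, and $\delta$ is chosen small in terms of $c'$ and $m$.

### Step 4. The shear is mixing

We claim that
$$\Big|\int\Phi\,\overline{\Phi_n}\Big|\ll|n|^{-1/5}\qquad(n\ne0).\tag{7}$$
This will finish the proof. Indeed, $T$ is an automorphism of $Y(D')$ and so preserves Haar measure. Expanding the square, (7) gives $\int\Theta^2\ll K^{-1/5}$. Then (6) gives (3).

To prove (7), we find a direction in which $\Phi$ varies slowly and a direction in which $\Phi_n$ varies slowly, such that $\Xi$ is large on their commutator.

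Since $\xi\ne0$, there are standard basis vectors $v_1,\dots,v_j$ of $\mathbb Z^D$, possibly repeated, such that $\nu=\xi(z\otimes v_1\cdots v_j)$ is a nonzero integer. Let $w_i\in\mathbb R^{D'}$ have $h_i$-component $v_i$ and all other components zero. Recalling that $z=[b,b']$, put
$$U=b\otimes w_1\prod_{i=k+2}^{j}w_i,\qquad V=T^{-n}\Big(b'\otimes\prod_{i=2}^{k+1}w_i\Big).$$
Both $U$ and $T^nV$ have norm $O(1)$. So for real $\sigma,\tau$,
$$\Phi(\sigma U*y)=\Phi(y)+O(|\sigma|),\qquad\Phi_n(\tau V*y)=\Phi_n(y)+O(|\tau|).\tag{8}$$

The shear fixes $w_3,\dots,w_j$. Hence $[U,V]=z\otimes w_1(T^{-n}w_2)w_3\cdots w_j$, which is central. To evaluate $\Xi$ on it, substitute
$$\mathbf x=\theta_1w_1+\theta_2T^{-n}w_2+\theta_3w_3+\dots+\theta_jw_j$$
in (5). This point has $h_i=\theta_iv_i$, $x_1=-n\theta_2v_2$ and $x_2=0$. Compare coefficients of $\theta_1\cdots\theta_j$. Neither $\rho$ term contributes, so
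$$\Xi([U,V])=-n\nu.$$

Let $I(\tau)=\int\Phi(\tau V*y)\overline{\Phi(y)}\,dy$. Substitute $\sigma U*y$ for $y$, and use the relation
$$\tau V*\sigma U=(-\sigma\tau[U,V])*\sigma U*\tau V.$$
Together with the first part of (8), this gives
$$I(\tau)=e(n\nu\sigma\tau)I(\tau)+O(|\sigma|).$$
For $\tau\neq0$, take $\sigma=1/(2n\nu\tau)$ to get $|I(\tau)|\ll|n\tau|^{-1}$. Since also $|I(\tau)|\le1$, we have $|I(\tau)|\ll|n\tau|^{-1/2}$.

Finally, substitute $\tau V*y$ for $y$ in $\int\Phi\,\overline{\Phi_n}$ and average over $\tau\in[0,\eta]$. The second part of (8) and Cauchy–Schwarz give
$$\Big|\int\Phi\,\overline{\Phi_n}\Big|\le\Big(\mathbb E_{\tau,\tau'\in[0,\eta]}|I(\tau-\tau')|\Big)^{1/2}+O(\eta)\ll|n\eta|^{-1/4}+\eta.$$
The choice $\eta=|n|^{-1/5}$ proves (7). This completes the proofs of Proposition 2 and Theorem C. ∎

*Remark (progressions).* The proof gives Theorem C for every $N$-spread vector $x\in\mathbb R^D$. In particular, for $x_0\in\mathbb Z^D$ and positive integers $q$ and $N'\le N$, it holds for averages over $x_0+q[N']^D$, with $A$ replaced by $A'=A\,(N'/(qN))^s$. Indeed, $n\mapsto p(qn)$ is $(A',N')$-linearly irrational in $S_\bullet$, and a uniform point of $x_0/q+[N']^D$ is $N'$-spread. Altman notes that his application to the Gowers–Wolf conjecture needs an extension of this kind [Alt, §7.2].
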